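\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Rh}{R_{\hbar}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\begin{document}

\title{\bf Classical limits of quantum groupoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the classical limit of a quantum
groupoid is a Lie bialgebroid. A quantum groupoid acts on its own convolution
algebra, which deforms the commutative algebra of jets and so gives the latter
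a Poisson tensor $\Pi$. We show that Xu's operator $\delta$ is the restriction
of $-[\Pi,\cdot\,]$ to the multisections of the Lie algebroid. All the axioms
of a Lie bialgebroid then follow at once from $[\Pi,\Pi]=0$.
\end{abstract}

\section{Introduction}

A quantum universal enveloping algebra has a Lie bialgebra as its classical
limit \cite{Dr}, and a star product has a Poisson structure. Both facts are
cases of the main theorem of Xu's paper \cite[Theorem 5.16]{Xu}: a deformation
of the Hopf algebroid $UA$ of a Lie algebroid $A$ induces a Lie bialgebroid
$(A,A^*)$, whose Poisson structure on the base is the classical limit of the
deformed base algebra. The purpose of this paper is to give a simpler proof of
this theorem, with no additional hypothesis.

For quantum groups one argues with $\Delta-\Delta^{op}$. Over a noncommutative
base the two tensor factors cannot be exchanged, so $\Delta^{op}$ is not
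available. Xu therefore defines an operator $\delta$ on functions and on
sections of $A$, and checks its properties one at a time, expanding the
structure maps to second order in $\hbar$. A result on $2$-cocycles shows that
$\delta X$ is a bivector. Separate computations give the two Leibniz rules and
the compatibility with the bracket. The longest one, for $\delta^2X=0$, takes
place in a triple tensor product with a local basis of $UA$. Later work on the
subject, such as that of Chemla and Gavarini \cite{CG}, quotes the theorem from
\cite{Xu}, and we know of no other proof.

Our proof makes none of these verifications. We let the quantum groupoid act on
its dual, which is an associative deformation of the commutative algebra $J$ of
jets. Commutators give a Poisson tensor $\Pi$ on $J$. The action embeds
$\Gamma(\wedge^\bullet A)$ into the multiderivations of $J$, and two commutator
identities show that $\delta$ becomes $-[\Pi,\cdot\,]$. This operator has
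square zero and is a derivation of the wedge product and of the Schouten
bracket, so the same is true of $\delta$. In effect, exchanging two tensor
factors is replaced by exchanging two factors of a product, which is always
possible. The argument uses no local basis and no Hochschild cohomology. Apart
from the usual description of Lie bialgebroids by their differentials, it relies
only on the Poincar\'e--Birkhoff--Witt theorem and the Schouten calculus of a
commutative algebra.

The ingredients have a history. The formula for $\delta$ is modelled on the way
a Poisson groupoid determines its Lie bialgebroid \cite{MX}, namely by
bracketing the Poisson tensor with invariant multivector fields; see Iglesias
Ponte, Laurent-Gengoux and Xu \cite{ILX}. The convolution algebra goes back to
Sweedler \cite{Sw} and, for bialgebroids, to Kadison and Szlach\'anyi
\cite{KSz}. The jet algebra and the action of $UA$ on it appear in
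\cite{CV,KP}. The closest earlier work is \cite{CG}, which shows, as part of a
full duality theory, that the dual of a quantum groupoid is a deformation of
the jet bialgebroid. Thus Sections 3 and 4 are not new in substance. We need
little of these theories, and we prove all that we use. Our contribution is the
observation that Proposition \ref{pro:main} can be proved directly and implies
the whole theorem.

Section 2 fixes the definitions. Section 3 constructs the convolution algebra
and the tensor $\Pi$, and Section 4 the embedding into multiderivations. The
theorem is proved in Section 5. A standard fact on primitive elements is proved
in the Appendix.

\section{Preliminaries on Lie bialgebroids and quantum groupoids}

Throughout, $A\to P$ is a Lie algebroid with anchor $\rho$, and
$$k=\mathbb{R},\qquad R=C^\infty(P),\qquad L=\Gamma(A),\qquad U=UA.$$
The $R$-module $L$ is projective, and $\Gamma(\wedge^nA)=\wedge^n_RL$. We
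identify this module with the skew-symmetric tensors in $L^{\ot_R n}$ by
$X_1\wedge\cdots\wedge X_n=\sum_\sigma \operatorname{sgn}(\sigma)
X_{\sigma(1)}\ot\cdots\ot X_{\sigma(n)}$.

A {\em Gerstenhaber algebra} is a graded commutative algebra with a bracket of
degree $-1$ such that $[Q,Q']=-(-1)^{(q-1)(q'-1)}[Q',Q]$, and $[Q,\cdot\,]$ is a
derivation of degree $q-1$ of the product and of the bracket. Here $q$ and $q'$
are the degrees of $Q$ and $Q'$. We use two examples.

The first is $\wedge^\bullet_RL$ with the Schouten bracket, which extends
$[X,Y]$ and $[X,f]=\rho(X)f$. We take the definition of Lie bialgebroids
\cite{MX} in the following equivalent form \cite{KS}, \cite[Proposition
2.3]{Xu99}.

\begin{defi}
A Lie bialgebroid structure on $(A,A^*)$ is a $k$-linear operator $\delta$ of
degree $1$ on $\wedge^\bullet_RL$, with $\delta^2=0$, which is a derivation of
the wedge product and of the Schouten bracket. Its Poisson structure on $P$ is
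$(f,g)\mapsto\rho(\delta f)g$.
\end{defi}

The second example is attached to any commutative $k$-algebra $J$. Let
$\frakX^n(J)$ be the space of skew-symmetric $k$-multilinear maps $J^n\to J$
which are derivations in each argument, with $\frakX^0(J)=J$. The shuffle
product and the Schouten bracket make $\frakX^\bullet(J)$ a Gerstenhaber
algebra, and $\Pi\in\frakX^2(J)$ satisfies the Jacobi identity if and only if
$[\Pi,\Pi]=0$ \cite[Chapter 3]{LPV}. With our choice of signs, the bracket of
two derivations is their commutator, and for $\xi\in\frakX^1(J)$,
\begin{equation}\label{eq:schouten}
\begin{gathered}
{}[\xi,\phi]=\xi\phi,\qquad [\Pi,\phi]=-\Pi(\phi,\cdot\,),\\
{}[\xi,\Pi](\phi,\psi)=\xi\,\Pi(\phi,\psi)-\Pi(\xi\phi,\psi)-\Pi(\phi,\xi\psi).
\end{gathered}
\end{equation}

We use Xu's version \cite{Xu} of Lu's Hopf algebroids \cite{Lu}. No antipode or
anchor is assumed.

\begin{defi}\label{def:hopf}
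A Hopf algebroid is an algebra $H$ over a base algebra $K$, with the following
structure.
\begin{enumerate}
\item There are a homomorphism $\alpha:K\to H$ and an anti-homomorphism
$\beta:K\to H$ with commuting images. They make $H$ a $K$-bimodule by
$a\cdot x\cdot b=\alpha(a)\beta(b)x$.
\item There are a coassociative bimodule map $\Delta:H\to H\ot_KH$ and a
bimodule map $\epsilon:H\to K$ which is a counit for it, with
$\Delta1=1\ot1$ and $\epsilon(1)=1$.
\item For $x,y\in H$ and $a\in K$, one has
$\Delta(x)(\beta(a)\ot1-1\ot\alpha(a))=0$ and $\Delta(xy)=\Delta(x)\Delta(y)$.
\end{enumerate}
\end{defi}

The first equation in (iii) says that the factorwise product $\Delta(x)T$ is
well defined for every $T\in H\ot_KH$.

The algebra $U$ is a cocommutative Hopf algebroid over $R$. Both $\alpha$ and
$\beta$ are the inclusion, $\Delta X=X\ot1+1\ot X$ for $X\in L$, and the counit
is $\epsilon(u)=\rho(u)1$. Since $L$ is projective, the
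Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Ri} says that the natural
map from the symmetric algebra $S_RL$ to $\operatorname{gr}U$, taken for the
order filtration, is an isomorphism. Each $S^n_RL$ is projective, so the
filtration splits. Hence {\em $U$ is a projective left $R$-module, and $L$ is a
direct summand of it}.

\begin{defi}
A quantum groupoid is a topological Hopf algebroid $H$ over a base $\Rh$,
defined over $k[[\hbar]]$, such that $H=U[[\hbar]]$ and $\Rh=R[[\hbar]]$ as
$k[[\hbar]]$-modules, and all the structure maps reduce modulo $\hbar$ to those
of $U$.
\end{defi}

Here tensor products are $\hbar$-adically completed, and $k[[\hbar]]$-linear
maps are extended to completions without comment. A bar denotes reduction
modulo $\hbar$. Note that $H\ot_{\Rh}H$ reduces to $U\ot_RU$.

Let $a,b\in\Rh$ lift $f,g\in R$, and let $x\in H$ lift $X\in L$. We can write
\begin{equation}\label{eq:wT}
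\alpha(a)-\beta(a)=\hbar w,\qquad \Delta x=x\ot1+1\ot x+\hbar T
\end{equation}
for some $w\in H$ and $T\in H\ot_{\Rh}H$. Following \cite{Xu}, set
\begin{equation}\label{eq:delta}
\delta f=\bar w\in U,\qquad \delta X=\bar T-\bar T_{21}\in U\ot_RU,\qquad
\{f,g\}=\overline{\hbar^{-1}(ab-ba)},
\end{equation}
where $\bar T_{21}$ is $\bar T$ with its factors exchanged. The proof will show
that $\delta f$ and $\delta X$ do not depend on the choices made.

\section{Convolution algebras}

Let $H$ be a quantum groupoid, and let $B=\Hom_{\Rh}(H,\Rh)$ be the space of
maps $\phi$ with $\phi(a\cdot x)=a\phi(x)$. Any $\phi,\psi\in B$ define a left
$\Rh$-linear functional on $H\ot_{\Rh}H$ by
$$\langle\phi\ot\psi,\ y\ot z\rangle=\phi(y\cdot\psi(z)).$$
For $h\in H$ and $T\in H\ot_{\Rh}H$, define elements of $B$ by
$$(\phi*\psi)(x)=\langle\phi\ot\psi,\Delta x\rangle,\qquad
(h\act\phi)(x)=\phi(xh),\qquad
T(\phi,\psi)(x)=\langle\phi\ot\psi,\Delta(x)T\rangle.$$
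The second formula makes $B$ a left $H$-module.

\begin{lem}\label{lem:conv}
\begin{enumerate}
\item $(B,*)$ is an associative algebra with unit $\epsilon$.
\item $(y\ot z)(\phi,\psi)=(y\act\phi)*(z\act\psi)$ and
$h\act(\phi*\psi)=(\Delta h)(\phi,\psi)$.
\item The map $a\mapsto\hat a=\alpha(a)\act\epsilon$ is a homomorphism
$\Rh\to B$, and
$$\alpha(a)\act\phi=\hat a*\phi,\qquad \beta(a)\act\phi=\phi*\hat a.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use Sweedler's notation. Since $\Delta$ is a coassociative bimodule map,
both bracketings of $\phi*\psi*\chi$ send $x$ to
$\phi\bigl(x_{(1)}\cdot\psi(x_{(2)}\cdot\chi(x_{(3)}))\bigr)$. The counit
axioms give $(\phi*\epsilon)(x)=\phi(x_{(1)}\cdot\epsilon(x_{(2)}))=\phi(x)$ and
$(\epsilon*\phi)(x)=\epsilon(x_{(1)})\phi(x_{(2)})=\phi(x)$.

(ii) Both sides of the first identity send $x$ to
$\phi\bigl(\beta(\psi(x_{(2)}z))\,x_{(1)}y\bigr)$. The second follows from
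$\Delta(xh)=\Delta(x)\Delta(h)$.

(iii) As $\Delta$ is a bimodule map, $\Delta\alpha(a)=\alpha(a)\ot1$ and
$\Delta\beta(a)=1\ot\beta(a)$. Applying (ii) to $\phi=\epsilon*\phi$ and to
$\phi=\phi*\epsilon$, we get
$$\alpha(a)\act\phi=(\alpha(a)\act\epsilon)*\phi,\qquad
\beta(a)\act\phi=\phi*(\beta(a)\act\epsilon).$$
Evaluating the relation $\beta(a)\ot1=1\ot\alpha(a)$ on $(\epsilon,\epsilon)$
gives $\beta(a)\act\epsilon=\hat a$. Finally,
$\widehat{ab}=\alpha(a)\act\hat b=\hat a*\hat b$.
\end{proof}

The lemma uses only Definition \ref{def:hopf}, so it also applies to $U$. The
resulting algebra $J=\Hom_R(U,R)$ is the {\em jet algebra} of $A$. Its product
$(\phi\psi)(u)=\phi(u_{(1)})\psi(u_{(2)})$ is commutative. By (ii) and (iii),
each $X\in L$ acts on $J$ as a derivation, and each $f\in R$ acts as
multiplication by $\hat f$. Every $\phi\in B$ is $k[[\hbar]]$-linear and so has
a reduction $\bar\phi\in J$. Reduction respects all the operations defined
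above.

\begin{pro}\label{pro:flat}
$B$ has no $\hbar$-torsion, and reduction induces an isomorphism
$B/\hbar B\cong J$.
\end{pro}

\begin{proof}
Since $\Rh$ has no $\hbar$-torsion, neither has $B$, and a functional with
values in $\hbar\Rh$ is divisible by $\hbar$ in $B$. It remains to prove
surjectivity. An element of $J$ is the same as an $\Rh$-linear map
$H\to\Rh/\hbar\Rh$. As $\Rh$ is complete, it suffices to lift any $\Rh$-linear
map $\phi_n:H\to\Rh/\hbar^n\Rh$, $n\geq1$, to $\Rh/\hbar^{n+1}\Rh$. Such a lift
is a splitting of the exact sequence of left $\Rh$-modules
$$0\to N\to E\to H\to0,$$
where $E=\{(x,c)\in H\times\Rh/\hbar^{n+1}\Rh:\ \phi_n(x)=c \bmod\hbar^n\}$ and
$N=\hbar^n\Rh/\hbar^{n+1}\Rh$.

If $e\in E$ and $\hbar e\in N$, then $e\in N$ because $H$ has no
$\hbar$-torsion, and so $\hbar e=0$. Thus $N\cap\hbar E=0$, and
$0\to N\to E/\hbar E\to U\to0$ is an exact sequence of $R$-modules. It splits
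since $U$ is projective. The resulting retraction $E\to E/\hbar E\to N$ splits
the first sequence.
\end{proof}

\begin{cor}\label{cor:poisson}
Write $[\phi,\psi]_*=\phi*\psi-\psi*\phi$. The formula
$$\Pi(\bar\phi,\bar\psi)=\overline{\hbar^{-1}[\phi,\psi]_*}$$
defines an element $\Pi\in\frakX^2(J)$ with $[\Pi,\Pi]=0$.
\end{cor}

\begin{proof}
Since $J$ is commutative, Proposition \ref{pro:flat} shows that
$\hbar^{-1}[\cdot,\cdot]_*$ is a well-defined $k[[\hbar]]$-bilinear operation on
$B$, which therefore descends to $J$. It inherits skew-symmetry, the Leibniz
rule and the Jacobi identity from the commutator.
\end{proof}

\section{Jets and multiderivations}

This section concerns only the undeformed algebra $U$. Set $\lambda(f)=\hat f$
for $f\in R$. For $S=\sum u_1\ot\cdots\ot u_n\in U^{\ot_Rn}$, define a
multilinear map $\lambda(S):J^n\to J$ by
$$\lambda(S)(\phi_1,\dots,\phi_n)=\sum(u_1\act\phi_1)\cdots(u_n\act\phi_n).$$
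This is well defined because $J$ is commutative and $R$ acts by
multiplications. Evaluation at $1\in U$ is a homomorphism $J\to R$, and
\begin{equation}\label{eq:eval}
\hat f(1)=f,\qquad
\lambda(S)(\phi_1,\dots,\phi_n)(1)=\sum\phi_1(u_1)\cdots\phi_n(u_n).
\end{equation}

\begin{lem}\label{lem:lambda}
\begin{enumerate}
\item $\lambda$ is injective in each degree.
\item $\lambda$ restricts to a homomorphism of Gerstenhaber algebras
$\wedge^\bullet_RL\to\frakX^\bullet(J)$.
\item If $S\in U^{\ot_Rn}$ is skew-symmetric, $n\geq1$, and
$\lambda(S)\in\frakX^n(J)$, then $S\in\wedge^n_RL$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $U$ is a direct summand of a free module, the functionals
$\phi_1\ot\cdots\ot\phi_n$ separate the elements of $U^{\ot_Rn}$. Now use
(\ref{eq:eval}).

(ii) We have
$\lambda(fX_1\wedge\cdots\wedge X_n)(\phi_1,\dots,\phi_n)
=\hat f\det(X_i\act\phi_j)$, and the $X_i$ act as derivations. So $\lambda$
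takes values in $\frakX^\bullet(J)$ and preserves products. It is enough to
compare the brackets on the generators $R$ and $L$. The bracket of two
functions is zero on both sides, and $[\lambda X,\lambda Y]=\lambda[X,Y]$
because $J$ is a $U$-module. The relation $Xf=fX+\rho(X)f$ in $U$, applied to
the unit $\epsilon$ of $J$, gives $X\act\hat f=\widehat{\rho(X)f}$, since a
derivation kills the unit.

(iii) Fix $\phi_2,\dots,\phi_n\in J$ and let
$u=(\id\ot\phi_2\ot\cdots\ot\phi_n)S\in U$. By (\ref{eq:eval}), the Leibniz
rule in the first argument of $\lambda(S)$, evaluated at $1$, reads
$$(\phi\psi)(u)=\phi(u)\psi(1)+\phi(1)\psi(u),\qquad\forall\phi,\psi\in J.$$
By the separation property in (i), $\Delta u=u\ot1+1\ot u$. Hence $u\in L$ by
Lemma \ref{lem:prim} in the Appendix. Let $p:U\to L$ be an $R$-linear
projection. Since $pu=u$ for all $\phi_2,\dots,\phi_n$, separation shows that
$S$ is fixed by $p$ acting in the first factor. By skew-symmetry it is fixed by
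$p$ in every factor, so $S\in L^{\ot_Rn}$.
\end{proof}

\section{Classical limits of quantum groupoids}

We now compute how the elements (\ref{eq:delta}) act on $J$.

\begin{pro}\label{pro:main}
For any $f\in R$ and $X\in L$,
$$\lambda(\delta f)=-[\Pi,\lambda f],\qquad
\lambda(\delta X)=-[\Pi,\lambda X].$$
\end{pro}

\begin{proof}
Let $a,w,x,T$ be as in (\ref{eq:wT}), and let $\phi,\psi\in B$. By Lemma
\ref{lem:conv}(iii),
$$\hbar\,w\act\phi=[\hat a,\phi]_*.$$
Divide by $\hbar$ and reduce. This gives
$\delta f\act\bar\phi=\Pi(\hat f,\bar\phi)$, which is the first identity by
(\ref{eq:schouten}), since every element of $J$ is of the form $\bar\phi$.

By Lemma \ref{lem:conv}(ii),
$$x\act(\phi*\psi)=(x\act\phi)*\psi+\phi*(x\act\psi)+\hbar\,T(\phi,\psi).$$
Subtracting the same equation with $\phi$ and $\psi$ exchanged, we obtain
$$x\act[\phi,\psi]_*-[x\act\phi,\psi]_*-[\phi,x\act\psi]_*
=\hbar\bigl(T(\phi,\psi)-T(\psi,\phi)\bigr).$$
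Again divide by $\hbar$ and reduce. By (\ref{eq:schouten}), the left side
becomes $[\lambda X,\Pi](\bar\phi,\bar\psi)$. By Lemma \ref{lem:conv}(ii) for
$U$ and the commutativity of $J$, the right side becomes
$\lambda(\bar T-\bar T_{21})(\bar\phi,\bar\psi)$. Since
$[\lambda X,\Pi]=-[\Pi,\lambda X]$, this is the second identity.
\end{proof}

We arrive at Xu's theorem.

\begin{thm}\label{thm:main}
Let $H$ be a quantum groupoid deforming $UA$. For $f\in C^\infty(P)$ and
$X\in\Gamma(A)$, the elements $\delta f$ and $\delta X$ of (\ref{eq:delta}) are
independent of all choices, and lie in $\Gamma(A)$ and $\Gamma(\wedge^2A)$
respectively. The map $\delta$ extends uniquely to a Lie bialgebroid structure
on $(A,A^*)$. The Poisson structure which this induces on $P$ is the classical
limit of $\Rh$:
$$\rho(\delta f)g=\{f,g\},\qquad\forall f,g\in C^\infty(P).$$
\end{thm}

\begin{proof}
The operator $D=-[\Pi,\cdot\,]$ on $\frakX^\bullet(J)$ is a derivation of degree
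$1$ of the product and of the bracket, and
$D^2=\frac12[[\Pi,\Pi],\cdot\,]=0$ by Corollary \ref{cor:poisson}.

By Proposition \ref{pro:main}, $\lambda(\delta f)=D\lambda(f)\in\frakX^1(J)$ and
$\lambda(\delta X)=D\lambda(X)\in\frakX^2(J)$. Lemma \ref{lem:lambda}(i) shows
that $\delta f$ and $\delta X$ are independent of the choices, and Lemma
\ref{lem:lambda}(iii) that $\delta f\in L$ and $\delta X\in\wedge^2_RL$. Thus
$D$ maps the generators of the Gerstenhaber subalgebra
$\lambda(\wedge^\bullet_RL)$ into that subalgebra, and hence preserves it.
Therefore $\lambda^{-1}D\lambda$ is a Lie bialgebroid structure extending
$\delta$. It is unique because $R$ and $L$ generate $\wedge^\bullet_RL$.

Finally, $a\mapsto\hat a$ is a $k[[\hbar]]$-linear homomorphism, so
$$\widehat{\{f,g\}}=\Pi(\hat f,\hat g)=\delta f\act\hat g
=\widehat{\rho(\delta f)g}.$$
Evaluating at $1$ completes the proof.
\end{proof}

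\noindent{\bf Remark.} (1) The identity $\rho(\delta f)g=\{f,g\}$ is the one
established in Section 5 of \cite{Xu}, where it is written
$[\delta f,g]=\{f,g\}$. The base bracket of a Lie bialgebroid is also defined
with the opposite sign, as $\rho(\delta g)f$, for instance in Section 2 of
\cite{Xu}. With that convention one replaces $\delta$ by $-\delta$.

(2) We have used only that $k$ is a field of characteristic zero and that $L$
is projective over $R$. The theorem therefore holds, with the same proof, for
every Lie--Rinehart algebra $(R,L)$ with these properties, finitely generated
or not. Its conclusion is then that $\delta$ is a square-zero derivation of the
Gerstenhaber algebra $\wedge^\bullet_RL$, with $\rho(\delta f)g=\{f,g\}$.

\section{Appendix}

The following well-known consequence of the Poincar\'e--Birkhoff--Witt theorem
is also used in \cite{Xu}. We include a proof for completeness.

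\begin{lem}\label{lem:prim}
If $u\in U$ and $\Delta u=u\ot1+1\ot u$, then $u\in L$.
\end{lem}

\begin{proof}
Since the order filtration splits,
$\operatorname{gr}(U\ot_RU)=S_RL\ot_RS_RL$, and $\Delta$ induces the usual
coproduct of $S_RL$. The latter, followed by the product of $S_RL$, is
multiplication by $2^n$ on $S^n_RL$. If $u\neq0$ has order $n$ and symbol $s$,
it follows that $2^ns=2s$, so $n=1$. Thus $u=f+X$ with $f\in R$ and $X\in L$.
The hypothesis now reads $f\ot1=2f\ot1$, so $f=0$.
\end{proof}

\end{document}
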